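\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Proj}{Pr}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
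\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The lattice tensor product formula for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice tensor product formula $\Lat(\cM\vt\cN)=\Lat\cM\otimes\Lat\cN$ holds for all von Neumann algebras $\cM$ and $\cN$. The problem goes back to A. Hopenwasser, and the formula was known when one of the algebras is injective. We deduce it from a normal form that applies to any family of commuting von Neumann algebras: every projection in the algebra they generate is a strong limit of finite meets of finite joins of products of their projections. We also give examples showing that the meets, the joins, and the strong limit are all needed.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

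The commutation theorem of M. Tomita says that $(\cM\vt\cN)'=\cM'\vt\cN'$ for any two von Neumann algebras. Since a subspace is invariant under a von Neumann algebra exactly when its projection lies in the commutant, this identifies the invariant subspaces of $\cM\vt\cN$. It does so through sums, products, and limits of operators, and it does not say whether these subspaces can be built from the invariant subspaces of $\cM$ and $\cN$ by taking spans and intersections. In this article we show that they can, up to a single strong limit.

We first recall the terminology. A \emph{subspace lattice} on a Hilbert space $H$ is a strongly closed set of projections that contains $0$ and $1$ and is closed under joins and meets. The main example is $\Lat\cA$, the set of projections onto the closed invariant subspaces of an operator algebra $\cA\subset\cB(H)$. If $\cL_1$ and $\cL_2$ are subspace lattices, $\cL_1\otimes\cL_2$ denotes the smallest subspace lattice containing the projections $p\otimes q$ with $p\in\cL_1$ and $q\in\cL_2$. Two unital weak$^*$-closed algebras satisfy the \emph{lattice tensor product formula} if
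\begin{equation}\label{EqLTPF}
\Lat(\cA_1\vt\cA_2)=\Lat\cA_1\otimes\Lat\cA_2 ,
\end{equation}
where $\cA_1\vt\cA_2$ is the weak$^*$-closed algebra generated by the elementary tensors. The right side is always contained in the left.

A. Hopenwasser introduced \eqref{EqLTPF} in \cite{Hopenwasser}, as a companion to the tensor product formula for reflexive algebras studied in \cite{GHL}, and verified it for pairs of approximately finite-dimensional von Neumann algebras. K. J. Harrison proved it for reflexive algebras when one of the lattices is commutative and completely distributive \cite{Harrison}, and S. Papapanayides and I. G. Todorov treated further nonselfadjoint cases \cite{PT}. For von Neumann algebras, the best result we know of is due to V. S. Shulman and I. G. Todorov \cite{ST}: the formula holds if one of the two algebras is injective. The general case, for instance that of two free group factors, was left open.

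Our main result is that \eqref{EqLTPF} holds for \emph{every} pair of von Neumann algebras (Corollary \ref{CorLTPF}). There are no assumptions on type or separability, and the proof gives more than the formula asks for. A priori, generating a subspace lattice requires a transfinite alternation of lattice operations and strong limits. We show that every projection in $\cM\vt\cN$ is a strong limit of projections of the form
\begin{equation}\label{EqNormalForm}
\bigwedge_{j=1}^{m}\ \bigvee_{k=1}^{n_j}\ p_{jk}\otimes q_{jk},
\end{equation}
where the $p_{jk}$ are projections in $\cM$ and the $q_{jk}$ are projections in $\cN$. The algebras do not even have to be in tensor position: the same statement holds for any family of commuting von Neumann algebras (Theorem \ref{ThmMain}). We make no claim about nonselfadjoint algebras.

The idea comes from linear algebra. A subspace of $\C^m\otimes\C^n$ may contain no nonzero elementary tensor, but every \emph{hyperplane} is spanned by elementary tensors, and every subspace is an intersection of hyperplanes. A $\mathrm{II}_1$-factor has no hyperplanes, and a noninjective one cannot be exhausted by an increasing family of matrix algebras. So we use a substitute for a hyperplane, namely the kernel of an operator $\sum_l a_l\otimes b_l$ in which the $a_l$ are independent in a strong sense, and likewise the $b_l$. Any finite family in a $\mathrm{II}_1$-factor has this kind of independence after it is cut on the left by a small projection and perturbed slightly in norm. The factor itself is never approximated.

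\smallskip

The paper is arranged as follows. In Section \ref{SecPrelim} we fix notation and list the parts of the structure theory that we need. They are all classical, and none of the results of \cite{GHL,Harrison,Hopenwasser,PT,ST} is used.

Section \ref{SecKernels} introduces \emph{split} subspaces (Definition \ref{DefSplit}), which express the independence just mentioned. We prove that an operator assembled from split subspaces has a kernel that is a finite join of product projections (Proposition \ref{PropKernel}), and we explain how split subspaces arise by perturbation (Lemma \ref{LemPerturb}).

In Section \ref{SecTiled} we consider unitary conjugates of finite orthogonal sums of product projections. Their complements are approximated by projections like \eqref{EqNormalForm} (Proposition \ref{PropConjugates}), and the conjugates are themselves strongly dense (Proposition \ref{PropDense}). Both statements are proved for algebras of three basic kinds.

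Section \ref{SecMain} removes this restriction and derives the tensor product formula. Another consequence is that the invariant subspaces of a factor, together with those of its commutant, generate the lattice of all closed subspaces (Corollary \ref{CorFactor}). We end with examples that mark the limits of the theorem.

\section{Preliminaries: projections in von Neumann algebras}\label{SecPrelim}

\subsection{Basic notation}
Hilbert spaces are complex, nonzero, and of arbitrary dimension. A von Neumann algebra $\cM\subset\cB(H)$ contains the identity of $H$. We write $\Proj(\cM)$ for its projections, $Z(\cM)$ for its center, and $\sim$ for Murray--von Neumann equivalence. For $x\in\cB(H)$, the symbols $[x]$ and $\mathrm{N}(x)$ denote the projections onto the closed range and the kernel of $x$. Recall that multiplication is jointly strongly continuous on bounded sets, and that a net of projections converging weakly to a projection converges strongly.

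A \emph{commuting family} is a family $\bM=(\cM_i)_{i\in I}$ of von Neumann algebras on one Hilbert space such that $\cM_i\subset\cM_j'$ for $i\neq j$. We write $\bigvee\bM$ for the von Neumann algebra it generates.

\begin{definition}\label{DefProducts}
Let $\bM=(\cM_i)_{i\in I}$ be a commuting family.
\begin{enumerate}
\item A \emph{product projection} is a projection $\prod_{i\in F}p_i$, where $F\subset I$ is finite and $p_i\in\Proj(\cM_i)$.
\item $\cD(\bM)$ is the set of finite joins of product projections, and $\cC(\bM)$ is the set of finite meets of members of $\cD(\bM)$.
\item A projection is \emph{tiled} if it is a finite sum of mutually orthogonal product projections.
\end{enumerate}
\end{definition}

If $(\cM_1,\ldots,\cM_r)$ is a commuting family and $a_i\in\cM_i$, then
\begin{equation}\label{EqRange}
[a_1\cdots a_r]=[a_1]\cdots[a_r].
\end{equation}
Indeed, $p=[a_2\cdots a_r]$ commutes with $\cM_1$, so $[a_1\cdots a_r]=[a_1p]=[pa_1]=p[a_1]$, and \eqref{EqRange} follows by induction.

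We will also use the following continuity property of kernels. If $q$ is a projection, $z\in q\cB(H)$, and $zz^*$ is invertible in $q\cB(H)q$, then $\mathrm{N}(z)=1-z^*(zz^*)^{-1}z$. Consequently, for $y,z_n\in q\cB(H)$,
\begin{equation}\label{EqKernelCont}
yy^*=q\ \text{ and }\ \|z_n-y\|\to0\quad\Longrightarrow\quad\|\mathrm{N}(z_n)-(1-y^*y)\|\to0.
\end{equation}

\subsection{Structure theory}
The facts below are standard; see \cite[Chapters 5, 6, and 8]{KR} or \cite[Chapters II and V]{Takesaki}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{SKaplansky} (Kaplansky density.) Let $\cA$ be a strongly dense unital $^*$-subalgebra of a von Neumann algebra $\cR$. The positive contractions of $\cA$ are strongly dense in those of $\cR$. The unitaries in the norm closure of $\cA$ are strong$^*$ dense in those of $\cR$.
\item\label{SType} (Type decomposition.) A von Neumann algebra is the direct sum of a properly infinite algebra, an algebra of type $\mathrm{II}_1$, and algebras $\mathrm{M}_n(\cZ_n)$, $n\in\N$, with $\cZ_n$ abelian. Any of the summands may be absent.
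\item\label{SFinite} Let $\cM$ be of type $\mathrm{II}_1$. Its invertible elements are norm dense, and for each $k$ every projection is a sum of $k$ equivalent orthogonal projections. There is a faithful normal center-valued trace $T$ on $\cM$. Projections with the same value of $T$ are unitarily equivalent. If $p\in\Proj(\cM)$ and $h\in Z(\cM)$ satisfy $0\leq h\leq T(p)$, then $h=T(p')$ for some projection $p'\leq p$.
\item\label{SInfinite} A properly infinite projection is a sum of $k$ orthogonal projections equivalent to itself, for each $k\in\N$ and for $k=\aleph_0$. Finite sums of finite projections are finite. If $p\geq p'\sim1$, then $p\sim1$.
\item\label{SDixmier} (Dixmier's theorem.) For $a\in\cM$, the norm-closed convex hull of $\{uau^*:\ u\in\cM\text{ unitary}\}$ meets $Z(\cM)$.
\end{enumerate}

\begin{definition}
A von Neumann algebra is \emph{basic} if it is isomorphic to some $\mathrm{M}_n(\C)$, is of type $\mathrm{II}_1$, or is properly infinite.
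\end{definition}

Note that a nonzero direct summand of a basic algebra is basic.

\begin{lemma}\label{LemRoom}
A properly infinite von Neumann algebra contains a sequence of isometries $(w_n)$ such that $w_n\to1$ in the strong$^*$ topology and $1-w_nw_n^*\sim1$ for all $n$.
\end{lemma}

\begin{proof}
By \ref{SInfinite} there are matrix units $(u_{jl})_{j,l\in\N}$ with $\sum_ju_{jj}=1$ and $u_{jj}\sim1$. Let $f_n=\sum_{j\leq n}u_{jj}$ and $w_n=f_n+\sum_{j\geq1}u_{n+2j,\,n+j}$. Then $w_n$ is an isometry and $w_nf_n=w_n^*f_n=f_n$. As $f_n$ increases to $1$, this gives the convergence. Finally, $1-w_nw_n^*\geq u_{n+1,n+1}\sim1$.
\end{proof}

\begin{lemma}\label{LemUnion}
Let $(\cR_\alpha)$ be an upward directed family of von Neumann subalgebras of $\cR$ with strongly dense union. Then $\bigcup_\alpha\Proj(\cR_\alpha)$ is strongly dense in $\Proj(\cR)$.
\end{lemma}

\begin{proof}
Given $p\in\Proj(\cR)$, use \ref{SKaplansky} to find positive contractions $h_\lambda\in\bigcup_\alpha\cR_\alpha$ converging strongly to $p$. The spectral projections $p_\lambda=\chi_{[1/2,1]}(h_\lambda)$ lie in the same union. Since $|\chi_{[1/2,1]}(t)-t|\leq2(t-t^2)$ on $[0,1]$, for every vector $\xi$ we have $\|(p_\lambda-h_\lambda)\xi\|\leq2\|(h_\lambda-h_\lambda^2)\xi\|\to0$.
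\end{proof}

\section{Kernels spanned by product projections}\label{SecKernels}

\subsection{Hyperplanes}
We begin with a classical property of the Segre variety.

\begin{lemma}\label{LemHyperplane}
Let $\omega$ be a linear functional on $V=\C^{k_1}\otimes\cdots\otimes\C^{k_r}$. Then $\ker\omega$ has a basis consisting of elementary tensors.
\end{lemma}

\begin{proof}
We may assume that $\omega\neq0$. Let $\varphi$ be a functional that vanishes on all elementary tensors in $\ker\omega$; we must show that $\varphi\in\C\omega$. Regard $\omega(v_1\otimes\cdots\otimes v_r)$ and $\varphi(v_1\otimes\cdots\otimes v_r)$ as polynomials in the coordinates of $v_1,\ldots,v_r$. The first has degree at most one in each variable, so it has no repeated irreducible factor. The second vanishes on the zero set of the first. By Hilbert's Nullstellensatz the first divides the second, and the quotient is constant because both are homogeneous of degree $r$.
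\end{proof}

\subsection{Split subspaces}
In order to apply Lemma \ref{LemHyperplane} to operators, we need families of operators that have dual bases.

\begin{definition}\label{DefSplit}
Let $\cM$ be a von Neumann algebra and $e\in\Proj(\cM)$. A subspace of $e\cM$ is \emph{split} if it is spanned by finitely many elements $a_1,\ldots,a_k$ for which there are $b_1,\ldots,b_k\in\cM e$ with
\[a_lb_m=\delta_{lm}\,e\qquad(1\leq l,m\leq k).\]
The zero subspace counts as split.
\end{definition}

\begin{proposition}\label{PropKernel}
Let $\bM=(\cM_1,\ldots,\cM_r)$ be a commuting family on $H$. For each $i$, let $e_i\in\Proj(\cM_i)$ and let $\cS_i$ be a split subspace of $e_i\cM_i$. If $x\in\Span\{a_1\cdots a_r:\ a_i\in\cS_i\}$, then $\mathrm{N}(x)\in\cD(\bM)$.
\end{proposition}

\begin{proof}
This is clear if $x=0$, so assume that no $\cS_i$ is zero. Choose $a^i_1,\ldots,a^i_{k_i}$ spanning $\cS_i$ and $b^i_1,\ldots,b^i_{k_i}$ as in Definition \ref{DefSplit}. For a multi-index $l=(l_1,\ldots,l_r)$ put
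\[a_l=a^1_{l_1}\cdots a^r_{l_r}\qquad\text{and}\qquad b_l=b^1_{l_1}\cdots b^r_{l_r}.\]
Because the algebras commute, $a_lb_m=\delta_{lm}e$, where $e=e_1\cdots e_r$. Write $x=\sum_l\omega_la_l$ with $\omega_l\in\C$.

Let $V=\C^{k_1}\otimes\cdots\otimes\C^{k_r}$, with standard basis $(\epsilon_l)$. Define linear maps $\omega:V\to\C$ and $b:V\to\cB(H)$ by $\omega(\epsilon_l)=\omega_l$ and $b(\epsilon_l)=b_l$. Then
\begin{equation}\label{EqPairing}
x\,b(v)=\omega(v)e\qquad\text{for all }v\in V.
\end{equation}
By Lemma \ref{LemHyperplane}, $\ker\omega$ has a basis $v_1,\ldots,v_s$ of elementary tensors. Each $b(v_t)$ is a product of one element from each $\cM_i$, so $[b(v_t)]$ is a product projection by \eqref{EqRange}. Set
\[\pi_i=\sum_{j=1}^{k_i}b^i_ja^i_j\in\cM_i\qquad\text{and}\qquad d=\bigvee_{i=1}^r[1-\pi_i]\ \vee\ \bigvee_{t=1}^s[b(v_t)]\in\cD(\bM).\]
We show that $\mathrm{N}(x)=d$.

For all $i$ and $j$ we have $a^i_j\pi_i=e_ia^i_j=a^i_j$, so $x(1-\pi_i)=0$. Also $xb(v_t)=0$ by \eqref{EqPairing}. Hence $d\leq\mathrm{N}(x)$.

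Conversely, suppose that $x\xi=0$. Since $\pi_1\cdots\pi_r=\sum_lb_la_l$, a telescoping sum gives
\begin{equation}\label{EqTelescope}
\xi=\sum_{i=1}^r(1-\pi_i)\pi_1\cdots\pi_{i-1}\xi+\sum_lb_la_l\xi .
\end{equation}
The first sum lies in $dH$. For the second, consider $\zeta=\sum_l\epsilon_l\otimes a_l\xi\in V\otimes H$. We have $(\omega\otimes\mathrm{id})\zeta=x\xi=0$, so $\zeta=\sum_tv_t\otimes\eta_t$ for some $\eta_1,\ldots,\eta_s\in H$. Applying the linear map $v\otimes\eta\mapsto b(v)\eta$ to both expressions for $\zeta$, we obtain
\[\sum_lb_la_l\xi=\sum_{t=1}^sb(v_t)\eta_t\in dH.\]
Thus $\xi\in dH$ by \eqref{EqTelescope}.
\end{proof}

\subsection{Producing split subspaces}
An arbitrary finite-dimensional subspace of $\cM$ need not be split. The next lemma repairs this in each of the three basic cases.

\begin{lemma}\label{LemPerturb}
Let $\cM$ be a basic von Neumann algebra, $p\in\Proj(\cM)$, $a_1,\ldots,a_k\in\cM$, and $\delta>0$. If $\cM$ is properly infinite, assume in addition that there is a projection $s\sim1$ in $\cM$ with $a_ls=0$ for all $l$. Then there are $a'_1,\ldots,a'_k\in p\cM$ and a decomposition $p=\sum_je_j$ into finitely many orthogonal projections of $\cM$ such that
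\begin{enumerate}
\item $\|a'_l-pa_l\|<\delta$ for all $l$, and
\item $\Span\{e_ja'_1,\ldots,e_ja'_k\}$ is a split subspace of $e_j\cM$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p\neq0$.

\textit{Matrix algebras.} Let $a'_l=pa_l$ and let the $e_j$ be minimal. Multiplication $e_j\cM\times\cM e_j\to\C e_j$ is the nondegenerate pairing of rows with columns, so every subspace of $e_j\cM$ is split.

\textit{Type $\mathrm{II}_1$.} By \ref{SFinite} there are matrix units $(e_{jl})_{j,l=1}^k$ in $\cM$ with $\sum_je_{jj}=p$. Let $e_j=e_{jj}$ and
\[c_j=\sum_{m=1}^ke_{mj}a_m,\qquad\text{so that}\qquad e_{jl}c_j=e_ja_l.\]
Choose invertible $g_j\in\cM$ with $\|g_j-c_j\|<\delta/k$, and put $a'_l=\sum_je_{jl}g_j$. Then $a'_l-pa_l=\sum_je_{jl}(g_j-c_j)$ has norm less than $\delta$. For fixed $j$ we have $e_ja'_l=e_{jl}g_j$, and the elements $b_m=g_j^{-1}e_{mj}\in\cM e_j$ satisfy
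\[(e_ja'_l)b_m=e_{jl}e_{mj}=\delta_{lm}e_j.\]

\textit{Properly infinite algebras.} Here we do not subdivide $p$. By \ref{SInfinite} there are isometries $v_1,\ldots,v_k\in\cM$ whose range projections are mutually orthogonal and lie under $s$. Put
\[a'_l=pa_l+\tfrac{\delta}{2}\,pv_l^*\qquad\text{and}\qquad b_m=\tfrac{2}{\delta}\,v_mp.\]
Since $a_lv_m=a_lsv_m=0$, we get $a'_lb_m=pv_l^*v_mp=\delta_{lm}p$.
\end{proof}

\section{Unitary conjugates of tiled projections}\label{SecTiled}

Throughout this section, $\bM=(\cM_1,\ldots,\cM_r)$ is a finite commuting family of \emph{basic} von Neumann algebras and $\cR=\bigvee\bM$. We let $\cA$ be the linear span of the products $a_1\cdots a_r$ with $a_i\in\cM_i$. This is a strongly dense unital $^*$-subalgebra of $\cR$.

\subsection{Approximating the conjugates}

\begin{proposition}\label{PropConjugates}
If $q$ is a tiled projection and $u\in\cR$ is unitary, then $1-u^*qu$ belongs to the strong closure of $\cC(\bM)$.
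\end{proposition}

\begin{proof}
By \ref{SKaplansky}, we may assume that $u$ lies in the norm closure of $\cA$. For each properly infinite $\cM_i$ choose isometries $(w^i_n)_n$ as in Lemma \ref{LemRoom}, and for the other $i$ let $w^i_n=1$. The isometries $w_n=w^1_n\cdots w^r_n$ tend to $1$ in the strong$^*$ topology, so $w_nu^*quw_n^*\to u^*qu$ strongly. We may therefore fix $n$ and drop it from the notation. With
\[y=quw^*,\]
we have $yy^*=q$, and it is enough to approximate $1-y^*y$. By \eqref{EqKernelCont}, it suffices to find, for each $\eps>0$, an operator $z\in q\cR$ such that $\|z-y\|<2\eps$ and $\mathrm{N}(z)\in\cC(\bM)$.

Pick $x\in\cA$ with $\|x-u\|<\eps$, and write
\[xw^*=\sum_{l=1}^ka^1_l\cdots a^r_l,\qquad a^i_l\in\cM_i(w^i)^*.\]
When $\cM_i$ is properly infinite, all the $a^i_l$ annihilate $1-w^i(w^i)^*\sim1$, so the additional hypothesis of Lemma \ref{LemPerturb} holds. Write $q=\sum_{t=1}^mq_t$, where the $q_t=p^1_t\cdots p^r_t$ are mutually orthogonal product projections.

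For each $i$ and $t$, apply Lemma \ref{LemPerturb} to $p^i_t$ and $a^i_1,\ldots,a^i_k$. We obtain elements $a^i_{l,t}\in p^i_t\cM_i$ within $\delta$ of $p^i_ta^i_l$, and a decomposition $p^i_t=\sum_je^i_{t,j}$. Define
\[z_t=\sum_{l=1}^ka^1_{l,t}\cdots a^r_{l,t}\in q_t\cR\qquad\text{and}\qquad z=\sum_{t=1}^mz_t\in q\cR.\]
The numbers $k$ and $m$ and the operators $a^i_l$ do not depend on $\delta$. So for small $\delta$ we have $\|z-qxw^*\|<\eps$, and hence $\|z-y\|<2\eps$.

For a multi-index $j=(j_1,\ldots,j_r)$, let $e_{t,j}=e^1_{t,j_1}\cdots e^r_{t,j_r}$. These finitely many projections are mutually orthogonal and sum to $q$. Since $z=qz$, it follows that
\[\mathrm{N}(z)=\bigwedge_{t,j}\mathrm{N}(e_{t,j}z).\]
Moreover,
\[e_{t,j}z=e_{t,j}z_t=\sum_{l=1}^k\big(e^1_{t,j_1}a^1_{l,t}\big)\cdots\big(e^r_{t,j_r}a^r_{l,t}\big).\]
For each $i$, the $i$th factors in this sum span a split subspace of $e^i_{t,j_i}\cM_i$. By Proposition \ref{PropKernel}, $\mathrm{N}(e_{t,j}z)\in\cD(\bM)$. Thus $\mathrm{N}(z)\in\cC(\bM)$.
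\end{proof}

\subsection{Density of the conjugates}
Commuting finite algebras can generate an infinite one, as happens for a $\mathrm{II}_1$-factor in standard form and its commutant. We therefore treat the finite and properly infinite parts of $\cR$ separately. The first lemma is folklore, and its proof uses the $2\times2$ dilation of P. R. Halmos \cite{Halmos}.

\begin{lemma}\label{LemInfiniteOrbit}
Let $\cN$ be a properly infinite von Neumann algebra, and let $q\in\Proj(\cN)$ satisfy $q\sim1\sim1-q$. Then the unitary conjugates of $q$ are strongly dense in $\Proj(\cN)$.
\end{lemma}

\begin{proof}
Let $p\in\Proj(\cN)$. Take $(w_n)$ as in Lemma \ref{LemRoom} and put $f_n=w_nw_n^*$. Then $f_n\to1$ strongly and $f_n\sim1\sim1-f_n$, so $f_n$ is unitarily equivalent to $q$. Identify $\cN$ with $\mathrm{M}_2(f_n\cN f_n)$ in such a way that $f_n$ is the upper left matrix unit, and let $h=f_npf_n$. The operator
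\[U_n=\begin{pmatrix}h^{1/2}&-(f_n-h)^{1/2}\\(f_n-h)^{1/2}&h^{1/2}\end{pmatrix}\]
is unitary, and $p_n=U_nf_nU_n^*$ satisfies $f_np_nf_n=f_npf_n$. As $f_n\to1$ strongly, $p_n\to p$ weakly, and hence strongly.
\end{proof}

Let $c\in Z(\cR)$ be the projection for which $\cR c$ is finite and $\cR(1-c)$ is properly infinite. If $c$ is $0$ or $1$, the statements below about the missing summand should be ignored. Let $T$ be the center-valued trace of $\cR c$, and let $\cZ\subset Z(\cR)$ be the von Neumann algebra generated by $Z(\cM_1),\ldots,Z(\cM_r)$.

\begin{lemma}\label{LemCenter}
We have $T(\cR c)\subset\cZ c$.
\end{lemma}

\begin{proof}
Let $a_i\in\cM_i$. A unitary $u\in\cM_1$ commutes with $a_2,\ldots,a_r$ and $c$, so $T(a_1\cdots a_rc)$ does not change when $a_1$ is replaced by $ua_1u^*$. By \ref{SDixmier} and norm continuity of $T$, we may replace $a_1$ by some $z_1\in Z(\cM_1)$. Doing the same in each of the other positions gives
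\[T(a_1\cdots a_rc)=T(z_1\cdots z_rc)=z_1\cdots z_rc\in\cZ c.\]
The lemma follows because $T$ is normal, $\cA c$ is weak$^*$ dense in $\cR c$, and $\cZ c$ is weak$^*$ closed.
\end{proof}

\begin{proposition}\label{PropDense}
The projections $u^*qu$, with $q$ tiled and $u\in\cR$ unitary, are strongly dense in $\Proj(\cR)$.
\end{proposition}

\begin{proof}
If all the $\cM_i$ are matrix algebras, then $\cR$ is isomorphic to their tensor product. Products of diagonal matrix units are then minimal projections summing to $1$, so every projection is unitarily equivalent to a tiled one.

We may thus assume that $\cM_1$ is of type $\mathrm{II}_1$ or properly infinite. For every $n$ it contains $n\times n$ matrix units whose diagonal sums to $1$. The same is then true of each nonzero summand of $\cR c$, so $\cR c$ is of type $\mathrm{II}_1$.

Fix $p\in\Proj(\cR)$. By Lemma \ref{LemCenter}, $T(pc)=hc$ for a positive contraction $h\in\cZ$. Consider the operators
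\begin{equation}\label{EqStep}
g=\sum_s\frac{k_s}{n}\,z_s,\qquad k_s,n\in\N,\quad0<k_s<n,
\end{equation}
where $(z_s)$ is a finite partition of $1$ into products of projections from $Z(\cM_1),\ldots,Z(\cM_r)$. The linear combinations of such products form a strongly dense $^*$-subalgebra of $\cZ$, and its positive contractions are norm limits of operators \eqref{EqStep}. By \ref{SKaplansky}, there is a net of operators \eqref{EqStep} converging strongly to $h$.

For $g$ as in \eqref{EqStep}, choose $n\times n$ matrix units $(u_{jl})$ in $\cM_1$ with $\sum_ju_{jj}=1$, and put
\[q_g=\sum_s(u_{11}+\cdots+u_{k_sk_s})z_s.\]
This projection is tiled. It satisfies $T(q_gc)=gc$, $q_g\geq u_{11}$, and $1-q_g\geq u_{nn}$.

\textit{The finite part.} By \ref{SFinite}, there are projections $p_g^-\leq pc$ and $p_g^+\leq c-pc$ in $\cR c$ with
\[T(p_g^-)=(h-g)_+c\qquad\text{and}\qquad T(p_g^+)=(g-h)_+c.\]
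The projection $p_g=pc-p_g^-+p_g^+$ has trace $gc$, so it is unitarily equivalent to $q_gc$ in $\cR c$. As $g\to h$, we have $T(p_g^-+p_g^+)=|g-h|c\to0$ strongly. Every weak$^*$ cluster point of the net $(p_g^-+p_g^+)$ is therefore positive with trace zero, and hence is zero. Thus $p_g^\pm\to0$ weakly, and so strongly. We conclude that $p_g\to pc$ strongly.

\textit{The properly infinite part.} The projections $u_{jj}(1-c)$ are equivalent and sum to $1-c$. If $z\leq1-c$ is a central projection and $u_{11}z$ is finite, then $z$ is a finite sum of finite projections, so $z=0$. Thus $u_{11}(1-c)$ is properly infinite. By \ref{SInfinite} it is a sum of $n$ copies of itself, and hence it is equivalent to $1-c$. It follows that
\[q_g(1-c)\sim1-c\sim(1-q_g)(1-c).\]
By Lemma \ref{LemInfiniteOrbit}, for \emph{every} $g$ the projection $p(1-c)$ is a strong limit of unitary conjugates of $q_g(1-c)$ in $\cR(1-c)$.

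Given a strong neighborhood of $p$, first choose $g$ and a unitary in $\cR c$ to approximate $pc$. Then choose a unitary in $\cR(1-c)$ to approximate $p(1-c)$. The sum of the two unitaries conjugates $q_g$ into the neighborhood.
\end{proof}

\section{The tensor product formula}\label{SecMain}

\subsection{Arbitrary commuting families}
We can now prove the normal form announced in the introduction.

\begin{theorem}\label{ThmMain}
Let $\bM=(\cM_i)_{i\in I}$ be any commuting family of von Neumann algebras. Then $\cC(\bM)$ is strongly dense in $\Proj(\bigvee\bM)$. That is, every projection in the algebra generated by the $\cM_i$ is a strong limit of finite meets of finite joins of product projections.
\end{theorem}

\begin{proof}
Let $\cR=\bigvee\bM$ and $p\in\Proj(\cR)$. We proceed in three steps.

\textit{Finitely many basic algebras.} By Proposition \ref{PropDense}, $1-p$ is a strong limit of projections $u^*qu$ with $q$ tiled. By Proposition \ref{PropConjugates}, each $1-u^*qu$ is in the strong closure of $\cC(\bM)$, and hence so is $p$.

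\textit{Finitely many finite direct sums of basic algebras.} Let $I=\{1,\ldots,r\}$. For each $i$, choose a finite partition $(z^i_j)_j$ of $1$ into central projections of $\cM_i$ such that each $\cM_iz^i_j$ is basic. The nonzero products $z_s=z^1_{s_1}\cdots z^r_{s_r}$ form a finite partition of $1$ in $Z(\cR)$.

The algebra $\cM_iz_s$ is the image of $\cM_iz^i_{s_i}$ under a normal $^*$-homomorphism. It is therefore isomorphic to a direct summand of $\cM_iz^i_{s_i}$. In particular it is basic, and its projections have the form $ez_s$ with $e\in\Proj(\cM_i)$. Hence $\bM_s=(\cM_iz_s)_{i\in I}$ is a commuting family of basic algebras on $z_sH$ generating $\cR z_s$, and its product projections are also product projections for $\bM$.

By the first step, $pz_s$ is a strong limit of members of $\cC(\bM_s)$. It remains to check that $\sum_sp_s\in\cC(\bM)$ whenever $p_s\in\cC(\bM_s)$ for all $s$. Write $p_s=\bigwedge_jd_{sj}$ with $d_{sj}\in\cD(\bM_s)\subset\cD(\bM)$. Since $1-z_s=\bigvee_i(1-z^i_{s_i})\in\cD(\bM)$, we have
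\[\sum_sp_s=\bigwedge_{s,j}\big(d_{sj}\vee(1-z_s)\big)\in\cC(\bM).\]

\textit{The general case.} Every von Neumann algebra is the strong closure of an upward directed union of von Neumann subalgebras that are finite direct sums of basic algebras. To see this, take the decomposition in \ref{SType} and keep the properly infinite and $\mathrm{II}_1$ summands. For $n$ up to some $N$, replace $\cZ_n$ by a finite-dimensional unital $^*$-subalgebra, and replace $\bigoplus_{n>N}\mathrm{M}_n(\cZ_n)$ by the scalar multiples of its unit.

Now choose a finite set $F\subset I$ and one such subalgebra of $\cM_i$ for each $i\in F$. The von Neumann algebras generated by these choices form an upward directed family with strongly dense union in $\cR$. By the second step, all their projections are in the strong closure of $\cC(\bM)$. Lemma \ref{LemUnion} finishes the proof.
\end{proof}

\subsection{Invariant subspace lattices}

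\begin{corollary}\label{CorGenerate}
If $\bM=(\cM_i)_{i\in I}$ is a commuting family, then $\Proj(\bigvee\bM)$ is the smallest subspace lattice containing every $\Proj(\cM_i)$.
\end{corollary}

\begin{proof}
The projections of a von Neumann algebra form a subspace lattice. A product of commuting projections is their meet, so a subspace lattice containing every $\Proj(\cM_i)$ contains $\cC(\bM)$ and its strong closure.
\end{proof}

\begin{corollary}[The lattice tensor product formula]\label{CorLTPF}
For all von Neumann algebras $\cM\subset\cB(H)$ and $\cN\subset\cB(K)$,
\[\Proj(\cM\vt\cN)=\Proj(\cM)\otimes\Proj(\cN)\qquad\text{and}\qquad\Lat(\cM\vt\cN)=\Lat\cM\otimes\Lat\cN.\]
\end{corollary}

\begin{proof}
The first equality is Corollary \ref{CorGenerate} for the pair $(\cM\otimes1,\,1\otimes\cN)$. By the commutation theorem \cite[Theorem IV.5.9]{Takesaki} and the first equality for the commutants,
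\[\Lat(\cM\vt\cN)=\Proj(\cM'\vt\cN')=\Proj(\cM')\otimes\Proj(\cN')=\Lat\cM\otimes\Lat\cN.\qedhere\]
\end{proof}

Since the index set in Theorem \ref{ThmMain} is arbitrary, the first equality extends to infinite tensor products with respect to any choice of normal states. Here is a case in which the algebras need not be in tensor position.

\begin{corollary}\label{CorFactor}
For every von Neumann algebra $\cM\subset\cB(H)$, the smallest subspace lattice containing $\Lat\cM$ and $\Lat\cM'$ is $\Lat Z(\cM)$. If $\cM$ is a factor, then every projection on $H$ is a strong limit of finite meets of finite joins of projections $pq$ with $p\in\Proj(\cM)$ and $q\in\Proj(\cM')$.
\end{corollary}

\begin{proof}
The commuting pair $(\cM,\cM')$ generates $Z(\cM)'$. Apply Corollary \ref{CorGenerate} and Theorem \ref{ThmMain}.
\end{proof}

\subsection{Examples}
We close by checking that each ingredient of Theorem \ref{ThmMain} is needed.

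\begin{example}[Two layers of lattice operations]
Let $\cM=\cN=\mathrm{M}_2(\C)$. Meets of product projections are product projections. A join of product projections that has rank one is also a product projection, and the rank-one product projections form a compact set. Since the rank of a projection is locally constant, the projection onto $\C(\epsilon_1\otimes\epsilon_1+\epsilon_2\otimes\epsilon_2)$ is not a limit of joins of product projections. So neither operation in \eqref{EqNormalForm} can be omitted, and their order cannot be reversed.
\end{example}

\begin{example}[The strong limit]
Let $\cM=\mathrm{M}_2(\C)$ and $\cN=L_\infty[0,1]$, and view the projections of $\cM\vt\cN$ as measurable functions from $[0,1]$ to the subspaces of $\C^2$. Arbitrary joins and meets reduce to countable ones, and these are computed pointwise. A join or meet of subspaces of $\C^2$ is one of those subspaces, $\{0\}$, or $\C^2$. So the essentially countably valued functions form a complete sublattice. It contains all product projections but not the function $t\mapsto\C(1,t)$. Thus strong closure cannot be replaced by closure under infinite joins and meets.

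It cannot be replaced by norm closure either. For $\cM=\cN=\ell_\infty$, the set $\cC(\bM)$ is norm closed and corresponds to the finite unions of rectangles in $\N\times\N$. The diagonal is not such a union.
\end{example}

\begin{example}[Commutation]
Let $p$ and $q$ be noncommuting rank-one projections on $\C^2$. The von Neumann algebras they generate separately together generate $\mathrm{M}_2(\C)$. But the projections of these two algebras already form the subspace lattice $\{0,p,1-p,q,1-q,1\}$. Hence Corollary \ref{CorGenerate} fails for algebras that do not commute.
\end{example}

\end{document}
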